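\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}

\title[Norm of a Fourier multiplier on a group]
{On which groups does the norm of a Fourier multiplier
dominate its $L^\infty$ norm?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A07, 43A15, 43A22, 46E30}

\begin{document}

\begin{abstract}
A Fourier multiplier on a locally compact group $G$ is a left convolution
operator, and the $L^\infty$ norm of its symbol is its norm on $L^2(G)$.
C.~Herz proved in 1971 that if $G$ is amenable, then this norm is dominated,
with constant one, by the norm on $L^p(G)$ for every $1<p<\infty$. We prove the
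converse: Herz's theorem holds on no other locally compact group. Every
non-amenable group carries a finitely supported probability measure whose
convolution norm on $L^p(G)$ is strictly smaller than that on $L^2(G)$ for all
$p>2$ close to $2$. One exponent $p\ne2$ and an arbitrary constant suffice to
detect amenability if the inequality is required on all powers $G^n$. In the
positive direction, we show that on an amenable group the domination holds, up
to an absolute constant, for every Banach function space invariant under left
translations. Invariance under right translations is not sufficient, even on
solvable groups.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a locally compact group with identity $e$ and left Haar measure $dx$.
For $s\in G$, put $(\lambda(s)f)(x):=f(s^{-1}x)$. These operators are isometries
of all spaces $L^p(G)$. By a \emph{kernel} we mean a complex Radon measure $k$ on
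$G$, not necessarily finite. It acts on the space $L_c^\infty(G)$ of bounded
compactly supported Borel functions by
\[
(k*f)(x):=\int_G f(s^{-1}x)\,dk(s).
\]
If $X(G)$ is a normed space of functions containing $L^\infty_c(G)$, we set
\[
\|k\|_{\M_{X(G)}}:=\sup\left\{\frac{\|k*f\|_{X(G)}}{\|f\|_{X(G)}}\ :\
f\in L_c^\infty(G),\ \|f\|_{X(G)}\ne0\right\}\in[0,\infty].
\]
For $X(G)=L^p(G)$, we abbreviate this to $\|k\|_{\M_p(G)}$ or $\|k\|_{\M_p}$.
When $G$ is abelian, $\|k\|_{\M_2}$ is the $L^\infty$ norm of the symbol
$\widehat{k}$. For a general group, the space $L^\infty(\widehat{G})$ is replaced
by the group von Neumann algebra, and $\|k\|_{\M_2}$ is the norm in that algebra.

A.~Karlovich and E.~Shargorodsky \cite{KS19} asked when the norm of a Fourier
multiplier on a Banach function space dominates its $L^\infty$ norm. They proved
that on $\mathbb{R}^n$ it does so, with constant one, whenever the space has a
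certain weak doubling property. The model case is the inequality
\begin{equation}\label{eq:Herz}
\|k\|_{\M_2}\le\|k\|_{\M_p},\qquad 1<p<\infty.
\end{equation}
On an abelian group, it follows by interpolation from the equality
$\|k\|_{\M_p}=\|k\|_{\M_{p'}}$, where $1/p+1/p'=1$ (see \cite{H60}). That
equality may fail on non-abelian groups, even on finite ones
\cite{O75,H76,DGR00}. Hence \eqref{eq:Herz} becomes a question about the group.
Recall that $G$ is \emph{amenable} if there is a left-invariant mean on
$L^\infty(G)$.

\begin{theorem}[{\cite[Theorem~C]{H71}, see also \cite[Chap.~8]{D11}}]
\label{th:Herz}
Let $G$ be amenable and $1<p<\infty$. Every bounded operator on $L^p(G)$
commuting with right translations is bounded on $L^2(G)$, and its norm on
$L^2(G)$ does not exceed its norm on $L^p(G)$. In particular, \eqref{eq:Herz}
holds for every kernel $k$.
\end{theorem}

Some assumption on $G$ is needed here. N.~Lohou\'e \cite{L80} found
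counterexamples on non-compact semisimple Lie groups, and T.~Pytlik \cite{Py84}
constructed examples on free groups. However, a non-amenable group need not
contain a free subgroup, and we have not found in the literature a converse to
Theorem~\ref{th:Herz} that applies to all groups. The classical criteria of
amenability going back to H.~Kesten \cite{K59} (see also \cite{P84}) do not
provide one. They detect non-amenability by the inequality $\|k\|_{\M_2}<1$ for
a symmetric probability measure $k$, whereas a symmetric probability measure
satisfies \eqref{eq:Herz} on every group.

We show that amenability is exactly the right assumption.

\begin{theorem}[Main result]\label{th:main}
For a locally compact group $G$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] The group $G$ is amenable.
\item[(b)] Inequality \eqref{eq:Herz} holds for all kernels $k$ and all
$p\in(1,\infty)$.
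\item[(c)] There are exponents $p_j\ne2$ with $p_j\to2$ such that
\eqref{eq:Herz} holds for every $p=p_j$ and every finitely supported probability
measure $k$ on $G$.
\item[(d)] There exist $p\in(1,\infty)\setminus\{2\}$ and $C<\infty$ such that
$\|k\|_{\M_2(G^n)}\le C\|k\|_{\M_p(G^n)}$ for every $n\in\mathbb{N}$ and every
finitely supported probability measure $k$ on $G^n$.
\end{enumerate}
Moreover, if $G$ is not amenable, then there exist $p_0>2$ and a finitely
supported probability measure $k$ on $G$ such that
\begin{equation}\label{eq:main}
\|k\|_{\M_p}<\|k\|_{\M_2}<\|k\|_{\M_{p'}}
\quad\mbox{for all}\quad p\in(2,p_0].
\end{equation}
\end{theorem}

Our second theorem concerns the spaces considered in \cite{KS19}. Let $G$ be
second countable. We use the notions of a Banach function space $X(G)$ and of its
associate space $X'(G)$ from \cite[Chap.~1]{BS88}, with the two local axioms
imposed only on compact sets. Thus the norm of $X(G)$ is a lattice norm with the
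Fatou property, and $\chi_E\in X(G)\cap X'(G)$ for every compact set $E$. The
space is \emph{translation-invariant} if every $\lambda(s)$ is an isometry of it.

\begin{definition}
A Banach function space $X(G)$ has the weak doubling property with constant $D$
if for every compact set $V\subseteq G$ there is a compact set $E\subseteq G$ of
positive measure such that $\|\chi_{VE}\|_{X(G)}\le D\|\chi_E\|_{X(G)}$.
\end{definition}

For $G=\mathbb{R}^n$, the weak doubling property of \cite{KS19} implies this one
with some $D$: take for $E$ a suitable large closed ball.

\begin{theorem}\label{th:BFS}
There is an absolute constant $K$ with the following property. Let $G$ be a
second countable locally compact group, $X(G)$ a Banach function space, and $k$ a
kernel.
\begin{enumerate}
\item[(a)] If $G$ is amenable and $X(G)$ is translation-invariant, then
$\|k\|_{\M_2}\le K\|k\|_{\M_{X(G)}}$. If, in addition, $k\ge0$, then
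$\|k\|_{\M_2}\le\|k\|_{\M_{X(G)}}$.
\item[(b)] If $X(G)$ has the weak doubling property with constant $D$, then
$\|k\|_{\M_2}\le KD\|k\|_{\M_{X(G)}}$.
\end{enumerate}
\end{theorem}

Here is the plan of the paper. Section~\ref{sec:auxiliary} collects facts about
finitely supported kernels and almost invariant vectors, and two numerical
inequalities.

In Section~\ref{sec:pairs}, we locate the point at which amenability is lost. We
show that every non-amenable group has a finite set $F$ admitting almost
invariant vectors and an element $b$ such that $F\cup b^{-1}Fb$ does not admit
them. This gives what we call a critical pair.

Section~\ref{sec:proof} is devoted to Theorem~\ref{th:main}. The measure in
\eqref{eq:main} is a long random walk on $F$ followed by one step that either
stays put or moves by $b$. The walk has norm one on every $L^p(G)$. The last step
loses a definite amount of norm, and it loses strictly more for $p$ slightly
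larger than $2$ than for $p=2$. We also draw consequences for the
Fig\`a-Talamanca--Herz algebras and for kernels that act on only one $\ell^p$
space.

Theorem~\ref{th:BFS} is proved in Section~\ref{sec:BFS}, where we also show that
the side of the translations matters. In Section~\ref{sec:remarks}, we state what
our results leave open.

\section{Auxiliary results}\label{sec:auxiliary}
\subsection{Finitely supported kernels}
We write $\|\cdot\|_p$ for the norm of $L^p(G)$, $\langle\cdot,\cdot\rangle$ for
the inner product of $L^2(G)$, and $\|\cdot\|$ for the norm of an operator on
$L^2(G)$. The Dirac measure at $s$ is denoted by $\delta_s$. If
$k=\sum_s k(s)\delta_s$ is finitely supported, we put
\[
\lambda(k):=\sum_s k(s)\lambda(s),\qquad \check{k}:=\sum_s k(s)\delta_{s^{-1}},
\]
and call $k$ symmetric if $\check{k}=k$. For $1\le p<\infty$, the number
$\|k\|_{\M_p}$ is the norm of $\lambda(k)$ on $L^p(G)$. If $k\ge0$, then
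$|\lambda(k)f|\le\lambda(k)|f|$. Hence this norm can be computed on nonnegative
functions, and it increases with $k$.

\begin{lemma}\label{le:basic}
Let $k$ and $l$ be nonzero finitely supported kernels on locally compact groups
$G$ and $H$, respectively, and let $1<p<\infty$.
\begin{enumerate}
\item[(a)] We have $\|\check{k}\|_{\M_p}=\|k\|_{\M_{p'}}$.
\item[(b)] The function $t\mapsto\log\|k\|_{\M_{1/t}}$ is convex on $(0,1]$. In
particular, $\|k\|_{\M_2}^2\le\|k\|_{\M_p}\|k\|_{\M_{p'}}$.
\item[(c)] We have
$\|k\otimes l\|_{\M_p(G\times H)}=\|k\|_{\M_p(G)}\|l\|_{\M_p(H)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The transpose of $\lambda(s)$ is $\lambda(s^{-1})$, which gives (a). Part (b) is
the Riesz--Thorin theorem. The upper estimate in (c) follows from Fubini's
theorem by acting in one variable at a time. The lower one is obtained by testing
on functions of the form $f(x)g(y)$.
\end{proof}

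\subsection{Almost invariant vectors}
A sequence of unit vectors $\xi_j\in L^2(G)$ is \emph{almost invariant} under a
finite set $F\subseteq G$ if $\|\lambda(a)\xi_j-\xi_j\|_2\to0$ for every
$a\in F$. If such a sequence exists, we call $F$ a \emph{Reiter set}. Replacing
$\xi_j$ by $|\xi_j|$, one can then take $\xi_j\ge0$. The next lemma is standard.

\begin{lemma}\label{le:Reiter}
If every finite subset of $G$ is a Reiter set, then $G$ is amenable.
\end{lemma}
\begin{proof}
There is a net of unit vectors $\xi_\alpha$ with
$\|\lambda(a)\xi_\alpha-\xi_\alpha\|_2\to0$ for all $a\in G$. By the
Cauchy--Schwarz inequality,
$\|\lambda(a)|\xi_\alpha|^2-|\xi_\alpha|^2\|_1
\le2\|\lambda(a)\xi_\alpha-\xi_\alpha\|_2$.
So any weak$^*$ cluster point of the net $|\xi_\alpha|^2$ in $(L^\infty(G))^*$ is
a left-invariant mean.
\end{proof}

For a nonempty finite set $F\subseteq G$ with $\#F$ elements, put
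\[
\mu_F:=\frac12\delta_e+\frac1{4\,\#F}\sum_{a\in F}(\delta_a+\delta_{a^{-1}}),
\qquad P_F:=\lambda(\mu_F).
\]

\begin{lemma}\label{le:lazy}
The operator $P_F$ is self-adjoint on $L^2(G)$ and $0\le P_F\le I$. A sequence of
unit vectors $\xi_j$ is almost invariant under $F$ if and only if
$\|P_F\xi_j\|_2\to1$. In this case, $\|P_F\xi_j-\xi_j\|_2\to0$.
\end{lemma}
\begin{proof}
The operator $P_F$ is the average of $I$ and a self-adjoint contraction, whence
$0\le P_F\le I$. If $\xi_j$ is almost invariant, then clearly
$\|P_F\xi_j-\xi_j\|_2\to0$ and $\|P_F\xi_j\|_2\to1$. Conversely, $P_F^2\le P_F$,
so every unit vector $\xi$ satisfies
\[
\frac1{4\,\#F}\sum_{a\in F}\|\lambda(a)\xi-\xi\|_2^2
=1-\langle P_F\xi,\xi\rangle\le1-\|P_F\xi\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Two numerical inequalities}
The first inequality below is a relative of Clarkson's inequalities. It matters
for us that $\gamma_p$ is asymptotic to $p/2-1$ as $p\to2$.

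\begin{lemma}\label{le:two-point}
Let $2\le p<\infty$ and $\gamma_p:=1/2-2/p^2$.
\begin{enumerate}
\item[(a)] For all $u,v\ge0$,
\[
\left(\frac{u^{2/p}+v^{2/p}}2\right)^p
\le\left(\frac{u+v}2\right)^2-\gamma_p\left(\frac{u-v}2\right)^2.
\]
\item[(b)] For every $\varepsilon>0$, there is $C_{p,\varepsilon}<\infty$ such
that for all $u,v\ge0$,
\[
(u^{2/p}+v^{2/p})^p\le(1+\varepsilon)(u^2+v^2)+C_{p,\varepsilon}\,uv.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $r:=2/p\in(0,1]$. By homogeneity, we may take $u=1+x$ and $v=1-x$ with
$|x|\le1$. Since $\binom{r}{2j}\le0$ for all $j\ge1$, the binomial series gives
\[
\frac{(1+x)^r+(1-x)^r}2\le1-\frac{r(1-r)}2x^2
\le\exp\left(-\frac{r(1-r)}2x^2\right).
\]
Raise this to the power $p=2/r$ and use $e^{-y}\le1-y+y^2/2$ for $y\ge0$. As
$x^4\le x^2$, the left-hand side in (a) is at most
\[
1-(1-r)x^2+\frac{(1-r)^2}2x^2=1-\frac{1-r^2}2x^2=1-\gamma_px^2.
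\]

(b) By symmetry and homogeneity, we may take $u=1$ and $0\le v\le1$. There is
$v_0>0$ such that $(1+v^{2/p})^p\le1+\varepsilon$ for $v\le v_0$. For $v>v_0$,
the left-hand side is at most $2^pv/v_0$.
\end{proof}

\section{Critical pairs}\label{sec:pairs}
\subsection{Every non-amenable group has a critical pair}
\begin{definition}
Let $\mu$ be a symmetric finitely supported probability measure on $G$, let
$P:=\lambda(\mu)$, and let $b\in G$. We call $(\mu,b)$ a critical pair with
overlap $\rho$ if $0\le P\le I$ on $L^2(G)$ and
\[
\|P\|=1,\qquad \rho:=\|P\lambda(b)P\|<1.
\]
\end{definition}

\begin{theorem}\label{th:pair}
If $G$ is not amenable, then it has a critical pair.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:Reiter}, some finite subset of $G$ is not a Reiter set. Remove
an element $b$ from a minimal such set and then add $e$. We obtain a nonempty
Reiter set $F_0$ such that $F_0\cup\{b\}$ is not a Reiter set. Put
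\[
F_m:=\bigcup_{j=0}^m b^{-j}F_0b^j,\qquad m\in\mathbb{N}.
\]

We claim that some $F_m$ is not a Reiter set. Suppose they all are. Given
$m\in\mathbb{N}$, choose a unit vector $\xi\ge0$ with
$\|\lambda(s)\xi-\xi\|_2\le1/m$ for all $s\in F_m$. The vectors
$\xi_j:=\lambda(b^j)\xi$, $0\le j\le m$, satisfy
\[
\|\lambda(a)\xi_j-\xi_j\|_2=\|\lambda(b^{-j}ab^j)\xi-\xi\|_2\le\frac1m
\quad\mbox{for all}\quad a\in F_0.
\]
Consider the unit vector
\[
\eta_m:=\left(\frac1m\sum_{j=0}^{m-1}\xi_j^2\right)^{1/2}.
\]
The triangle inequality in $\mathbb{R}^m$ and the inequality
$|u-v|^2\le|u^2-v^2|$ for $u,v\ge0$ give the pointwise estimates
\[
|\lambda(a)\eta_m-\eta_m|^2\le\frac1m\sum_{j=0}^{m-1}|\lambda(a)\xi_j-\xi_j|^2,
\qquad
|\lambda(b)\eta_m-\eta_m|^2\le\frac{|\xi_m^2-\xi_0^2|}m.
\]
Integrating them, we see that the sequence $\eta_m$ is almost invariant under
$F_0\cup\{b\}$. This contradiction proves the claim.

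Take the least $m\ge1$ for which $F_m$ is not a Reiter set, and put $F:=F_{m-1}$.
Then $F$ is a Reiter set, while $F\cup b^{-1}Fb=F_m$ is not. By
Lemma~\ref{le:lazy}, the operator $P:=P_F$ satisfies $0\le P\le I$ and $\|P\|=1$.

Assume that $\|P\lambda(b)P\zeta_j\|_2\to1$ for some unit vectors $\zeta_j$. Then
$\|P\zeta_j\|_2\to1$. By Lemma~\ref{le:lazy}, the sequence $\zeta_j$ is almost
invariant under $F$, and $\|P\zeta_j-\zeta_j\|_2\to0$. It follows that
$\|P\lambda(b)\zeta_j\|_2\to1$. Hence $\lambda(b)\zeta_j$ is almost invariant
under $F$, that is, $\zeta_j$ is almost invariant under $b^{-1}Fb$. This is
impossible because $F_m$ is not a Reiter set. Thus $\|P\lambda(b)P\|<1$, and
$(\mu_F,b)$ is a critical pair.
\end{proof}

\subsection{Properties of critical pairs}
\begin{lemma}\label{le:pair-properties}
Let $(\mu,b)$ be a critical pair on $G$ with overlap $\rho$, and let
$P:=\lambda(\mu)$.
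\begin{enumerate}
\item[(a)] We have $\|(I+\lambda(b))P\|^2\le2+2\rho$.
\item[(b)] If $1<q<\infty$ and $n\in\mathbb{N}$, then
$\|(\delta_e+\delta_b)*\mu^{*n}\|_{\M_q}\ge2^{1/q}$.
\item[(c)] For every $n\in\mathbb{N}$, the pair $(\mu^{\otimes n},(b,\dots,b))$
is a critical pair on $G^n$ with overlap $\rho^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The left-hand side equals $\|2P^2+P\lambda(b)P+(P\lambda(b)P)^*\|$.

(b) Since $P$ is self-adjoint, $\|P^n\|=1$. The measure $\mu^{*n}$ is symmetric,
so Lemma~\ref{le:basic}(a),(b) yields $\|\mu^{*n}\|_{\M_q}\ge1$. It remains to
note that $\|u+\lambda(b)u\|_q^q\ge2\|u\|_q^q$ for $u=P^nf$ with $f\ge0$.

(c) Tensor products of nonnegative Hilbert space operators are nonnegative. The
two norms are computed by Lemma~\ref{le:basic}(c).
\end{proof}

\section{Proof of the main result}\label{sec:proof}
\subsection{Exponents close to $2$}
\begin{theorem}\label{th:near-two}
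Let $(\mu,b)$ be a critical pair on $G$ with overlap $\rho$, and let
\[
k_n:=\tfrac12(\delta_e+\delta_b)*\mu^{*n},\qquad n\in\mathbb{N}.
\]
If $2<p<2+(1-\rho)/3$, then $\|k_n\|_{\M_p}<\|k_n\|_{\M_2}$ for all sufficiently
large $n$.
\end{theorem}
\begin{proof}
Put $P:=\lambda(\mu)$ and $S:=(I+\lambda(b))/2$, so that $\lambda(k_n)=SP^n$. The
numbers $Z_n:=\|SP^n\|^2$ form a nonincreasing sequence because $\|P\|=1$. By
Lemma~\ref{le:pair-properties}(a),(b), their limit $Z$ satisfies
\begin{equation}\label{eq:Z}
\frac12\le Z\le\frac{1+\rho}2<1,
\qquad
\|k_n\|_{\M_2}^p\ge Z^{p/2}\quad\mbox{for all}\quad n\in\mathbb{N}.
\end{equation}

Let $\gamma:=\gamma_p\in(0,1/2)$ be as in Lemma~\ref{le:two-point}. We first show
that
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\|k_n\|_{\M_p}^p\le Z-\gamma(1-Z).
\end{equation}
Take $f\ge0$ with $\|f\|_p=1$. Put $g:=f^{p/2}$ and $\zeta:=P^ng$. Then
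$\|\zeta\|_2\le\|g\|_2=1$. Since $\mu^{*n}$ is a probability measure and
$p/2\ge1$, Jensen's inequality gives $P^nf\le\zeta^{2/p}$. Therefore
\[
0\le SP^nf\le\frac{\zeta^{2/p}+(\lambda(b)\zeta)^{2/p}}2.
\]
Lemma~\ref{le:two-point}(a) and the parallelogram law imply that
\begin{equation}\label{eq:p-to-2}
\|SP^nf\|_p^p
\le\|S\zeta\|_2^2-\gamma\left\|\frac{\zeta-\lambda(b)\zeta}2\right\|_2^2
=(1+\gamma)\|S\zeta\|_2^2-\gamma\|\zeta\|_2^2.
\end{equation}

Let $1\le m\le n$. As $0\le P\le I$, the spectral theorem yields
\[
\|\zeta-P^m\zeta\|_2\le\max_{0\le t\le1}(1-t^m)t^n
\le m\max_{0\le t\le1}(1-t)t^n\le\frac mn.
\]
Hence $\|S\zeta\|_2\le Z_m^{1/2}\|\zeta\|_2+m/n$, and so
$\|S\zeta\|_2^2\le Z_m\|\zeta\|_2^2+3m/n$. We insert this into \eqref{eq:p-to-2}.
The number $(1+\gamma)Z_m-\gamma$ is positive because $Z_m\ge1/2$ and
$\gamma<1/2$. Since $\|\zeta\|_2\le1$, we get
\[
\|SP^nf\|_p^p\le(1+\gamma)Z_m-\gamma+\frac{5m}n.
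\]
Taking the supremum over $f$, letting $n\to\infty$, and then letting
$m\to\infty$, we obtain \eqref{eq:limsup}.

It remains to compare \eqref{eq:limsup} with \eqref{eq:Z}. Put $d:=1-Z$ and
$\tau:=p/2-1$. By the assumption on $p$ and \eqref{eq:Z},
\[
0<\tau<\frac{1-\rho}6\le\frac d3.
\]
Since $(1+\tau)^{-2}\le1-2\tau+3\tau^2$, we have
\[
\gamma=\frac{1-(1+\tau)^{-2}}2\ge\tau\left(1-\frac{3\tau}2\right)
>\tau\left(1-\frac d2\right).
\]
On the other hand,
\[
-Z\log Z=d-\sum_{j=2}^\infty\frac{d^j}{j(j-1)}\le d\left(1-\frac d2\right).
\]
Using $Z^\tau\ge1+\tau\log Z$, we conclude that
\[
Z^{p/2}\ge Z+\tau Z\log Z\ge Z-\tau d\left(1-\frac d2\right)>Z-\gamma(1-Z).
\]
Together with \eqref{eq:Z} and \eqref{eq:limsup}, this proves the theorem.
\end{proof}

\subsection{Arbitrary exponents on the powers of the group}
On the powers of $G$, the overlap can be made as small as we wish. This separates
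any two exponents.

\begin{theorem}\label{th:powers}
Let $G$ be non-amenable, $1<r<p<\infty$, and $C>0$. Then there exist
$n\in\mathbb{N}$ and a finitely supported probability measure $k$ on $G^n$ such
that
\[
\|k\|_{\M_q(G^n)}>C\|k\|_{\M_p(G^n)}\quad\mbox{for all}\quad q\in(1,r].
\]
\end{theorem}
\begin{proof}
Let $(\mu,b)$ be a critical pair with overlap $\rho$ on some group. Put
$P:=\lambda(\mu)$ and $l:=(\delta_e+\delta_b)*\mu$. We begin by estimating
$\|l\|_{\M_p}$ in terms of $p$ and $\rho$ only.

If $p\le2$, we interpolate between $\|l\|_{\M_1}\le2$ and
Lemma~\ref{le:pair-properties}(a) to get
\begin{equation}\label{eq:small-p}
\|l\|_{\M_p}\le2^{1/p}(1+\rho)^{1/p'}.
\end{equation}
If $p>2$, take $f\ge0$ with $\|f\|_p=1$ and put $g:=f^{p/2}$, $\zeta:=Pg$. As
above, $Pf\le\zeta^{2/p}$ and $\|\zeta\|_2\le1$. Moreover,
$\langle\lambda(b)\zeta,\zeta\rangle=\langle P\lambda(b)Pg,g\rangle\le\rho$.
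Hence Lemma~\ref{le:two-point}(b) gives
\begin{equation}\label{eq:large-p}
\|l\|_{\M_p}^p\le2(1+\varepsilon)+C_{p,\varepsilon}\,\rho
\quad\mbox{for all}\quad\varepsilon>0.
\end{equation}

Fix $\theta$ with $2^{1/p}<\theta<2^{1/r}$. By \eqref{eq:small-p} and
\eqref{eq:large-p}, we have $\|l\|_{\M_p}\le\theta$ if $\rho$ is small enough. By
Theorem~\ref{th:pair} and Lemma~\ref{le:pair-properties}(c), a critical pair with
such an overlap exists on $G^N$ for some $N$. For this pair,
Lemma~\ref{le:pair-properties}(b) gives $\|l\|_{\M_q}\ge2^{1/r}$ for all
$q\in(1,r]$. Choose $m$ with $(2^{1/r}/\theta)^m>C$. By Lemma~\ref{le:basic}(c),
the probability measure $k:=(l/2)^{\otimes m}$ on $G^{Nm}$ has the required
property.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Finite products of amenable groups are amenable. So Theorem~\ref{th:Herz} shows
that (a) implies (b) and (d). It is clear that (b) implies (c).

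Let $G$ be non-amenable. By Theorems~\ref{th:pair} and~\ref{th:near-two}, there
exist $p_0>2$ and a finitely supported probability measure $k$ with
$\|k\|_{\M_{p_0}}<\|k\|_{\M_2}$. Lemma~\ref{le:basic}(b) extends this inequality
to all $p\in(2,p_0]$ and then gives $\|k\|_{\M_2}<\|k\|_{\M_{p'}}$. This proves
\eqref{eq:main}. In view of Lemma~\ref{le:basic}(a), inequality \eqref{eq:Herz}
fails for $k$ if $2<p\le p_0$, and it fails for $\check{k}$ if $p_0'\le p<2$.
Hence (c) is false.

Theorem~\ref{th:powers} with $r=2$ shows that the inequality in (d) cannot hold
with $p>2$. Replacing $k$ by $\check{k}$, we see that it cannot hold with $p<2$
either. Hence (d) is false. \qed

\medskip
The atoms of $k$ play no role in the failure of \eqref{eq:Herz}. Indeed, let
$\varphi$ run through an approximate identity of continuous compactly supported
probability densities. Then $\|k*\varphi\|_{\M_p}\le\|k\|_{\M_p}$, while
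$\|k*\varphi\|_{\M_2}\to\|k\|_{\M_2}$ by strong convergence. So \eqref{eq:Herz}
also fails for some continuous compactly supported kernels.

\subsection{Consequences}
The Fig\`a-Talamanca--Herz algebra $A_p(G)$ consists of the functions
\[
u(s)=\sum_{j=1}^\infty\int_G(\lambda(s)f_j)(x)g_j(x)\,dx,
\qquad \sum_{j=1}^\infty\|f_j\|_p\|g_j\|_{p'}<\infty.
\]
The norm of $u$ is the infimum of the latter sums. The algebra $A_2(G)$ is the
Fourier algebra of $G$.

\begin{corollary}
For a locally compact group $G$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] The group $G$ is amenable.
\item[(b)] The algebra $A_2(G)$ is contractively contained in $A_p(G)$ for every
$p\in(1,\infty)$.
\item[(c)] We have $\|k\|_{\M_p}=\|k\|_{\M_{p'}}$ for every $p\in(1,\infty)$ and
every finitely supported probability measure $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
The implication (a)$\Rightarrow$(b) is the dual form of Theorem~\ref{th:Herz}
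(see \cite[Theorem~C]{H71}). On an amenable group, both norms in (c) are equal to
$1$ (see \cite{P84} or the proof of Theorem~\ref{th:BFS}(a) below).

If (b) holds, $k$ is finitely supported, and
$u(s):=\langle\lambda(s)\xi,\eta\rangle$ with unit vectors $\xi,\eta\in L^2(G)$,
then
\[
|\langle\lambda(k)\xi,\eta\rangle|=\Big|\sum_sk(s)u(s)\Big|
\le\|k\|_{\M_p}\|u\|_{A_p(G)}\le\|k\|_{\M_p}.
\]
So $G$ is amenable by Theorem~\ref{th:main}. Finally, (c) is incompatible with
\eqref{eq:main}.
\end{proof}

The next result produces kernels of the kind found by Lohou\'e \cite{L80} without
using free subgroups or Lie structure. It applies, for instance, to the wreath
product $G\wr\mathbb{Z}$ of any non-amenable discrete group $G$.

\begin{corollary}\label{co:one-exponent}
Let $G$ be a non-amenable discrete group, and let $H$ be a discrete group
containing a copy of $G^n$ for every $n\in\mathbb{N}$. For each $p\in(1,\infty)$,
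there is a kernel $k\ge0$ on $H$ such that $\|k\|_{\M_p(H)}<\infty$ and
$\|k\|_{\M_q(H)}=\infty$ for all $q\in(1,\infty)\setminus\{p\}$.
\end{corollary}
\begin{proof}
Splitting $H$ into right cosets, one sees that a kernel on a subgroup has the
same norms on that subgroup and on $H$. Choose $r_j\in(1,p)$ increasing to $p$.
By Theorem~\ref{th:powers}, there are finitely supported kernels $k_j\ge0$ on $H$
with $\|k_j\|_{\M_p}=1$ and $\|k_j\|_{\M_q}\ge j^3$ for $1<q\le r_j$. Then
$k^-:=\sum_jj^{-2}k_j$ satisfies $\|k^-\|_{\M_p}<\infty$. By positivity,
$\|k^-\|_{\M_q}=\infty$ for all $q\in(1,p)$. The same construction for $p'$,
applied with $\check{k}_j$ in place of $k_j$, gives $k^+\ge0$ with
$\|k^+\|_{\M_p}<\infty$ and $\|k^+\|_{\M_q}=\infty$ for all $q>p$. Take
$k:=k^-+k^+$.
\end{proof}

\begin{corollary}\label{co:square}
Suppose a discrete group $G$ contains a copy of $G\times G$, and fix
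$p\in(1,\infty)\setminus\{2\}$. Then $G$ is amenable if and only if every
convolution operator bounded on $\ell^p(G)$ is bounded on $\ell^2(G)$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{th:Herz} and Corollary~\ref{co:one-exponent} with $H=G$.
\end{proof}

\section{Fourier multipliers on Banach function spaces}\label{sec:BFS}
\subsection{Transference to $L^2(G)$}
In this section, $G$ is second countable. We need J.-L.~Krivine's form of
Grothendieck's inequality (see \cite[Theorem~1.f.14]{LT79}). It says that there
is an absolute constant $K$ such that every bounded operator $T$ between Banach
lattices satisfies
\begin{equation}\label{eq:Krivine}
\Big\|\Big(\sum_{i=1}^N|Tf_i|^2\Big)^{1/2}\Big\|
\le K\|T\|\,\Big\|\Big(\sum_{i=1}^N|f_i|^2\Big)^{1/2}\Big\|.
\end{equation}
The complex case follows from the real one by separating real and imaginary
parts. For nonnegative Borel functions $f,g$, put
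\[
\phi_{f,g}(s):=\int_Gf(s^{-1}x)g(x)\,dx,\qquad s\in G.
\]
The following lemma is Herz's absorption argument \cite{H71}, with
\eqref{eq:Krivine} in place of the Marcinkiewicz--Zygmund inequality.

\begin{lemma}\label{le:transference}
Let $X(G)$ be a Banach function space and $\|k\|_{\M_{X(G)}}<\infty$. If
$f,g,\xi,\eta\in L_c^\infty(G)$ and $f,g\ge0$, then
\[
\left|\int_G\phi_{f,g}(s)\langle\lambda(s)\xi,\eta\rangle\,dk(s)\right|
\le K\|k\|_{\M_{X(G)}}\|f\|_{X(G)}\|g\|_{X'(G)}\|\xi\|_2\|\eta\|_2.
\]
\end{lemma}
\begin{proof}
Let $\{e_i\}$ be an orthonormal basis of $L^2(G)$. Define functions in
$L^\infty_c(G)$ by
\[
f_i(x):=f(x)\langle\lambda(x^{-1})\xi,e_i\rangle,\qquad
g_i(x):=g(x)\langle e_i,\lambda(x^{-1})\eta\rangle.
\]
By Parseval's identity, $\sum_i|f_i|^2=f^2\|\xi\|_2^2$,
$\sum_i|g_i|^2=g^2\|\eta\|_2^2$, and
\[
\sum_if_i(s^{-1}x)g_i(x)=f(s^{-1}x)g(x)\langle\lambda(s)\xi,\eta\rangle.
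\]
The partial sums of this series are bounded by
$f(s^{-1}x)g(x)\|\xi\|_2\|\eta\|_2$, which is a bounded compactly supported
function of $(s,x)$. So the integral in the statement equals
\[
\lim_{N\to\infty}\int_G\sum_{i\le N}(k*f_i)(x)g_i(x)\,dx.
\]
We estimate it by the Cauchy--Schwarz inequality in $i$, H\"older's inequality
for $X(G)$ and $X'(G)$, and \eqref{eq:Krivine}. The last inequality is applied to
convolution with $k$, acting from the closure of $L_c^\infty(G)$ in $X(G)$ to
$X(G)$. This gives the required bound.
\end{proof}

\subsection{Proof of Theorem~\ref{th:BFS}}
We may assume that $\|k\|_{\M_{X(G)}}<\infty$. Take $\xi,\eta\in L_c^\infty(G)$,
and let $V=V^{-1}$ be a compact set outside which
$\langle\lambda(s)\xi,\eta\rangle$ vanishes. Then
\begin{equation}\label{eq:form}
\langle k*\xi,\eta\rangle=\int_V\langle\lambda(s)\xi,\eta\rangle\,dk(s).
\end{equation}
Fix $\varepsilon\in(0,1)$.

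(a) An amenable group has Reiter's property (see \cite{P84}): there is a unit
vector $\zeta\ge0$ in $L^2(G)$ with
$\langle\lambda(s)\zeta,\zeta\rangle\ge1-\varepsilon$ for all $s\in V$. By
Lozanovski\u{\i}'s theorem \cite{L69}, which is also used in
\cite[Section~7]{KS19}, the Calder\'on product $X^{1/2}(X')^{1/2}$ equals
$L^2(G)$ isometrically. Hence there are $f,g\ge0$ such that
\[
\|f\|_{X(G)}\le1,\qquad\|g\|_{X'(G)}\le1,\qquad\zeta^2\le(1+\varepsilon)fg.
\]
Put $\phi:=\phi_{f,g}$. Since $X(G)$ is translation-invariant, $0\le\phi\le1$. We
have $\phi(s^{-1})=\int_Gf(x)g(s^{-1}x)\,dx$. Therefore, by the Cauchy--Schwarz
inequality, for all $s\in V$,
\begin{align*}
\phi(s)\ge\phi(s)\phi(s^{-1})
&\ge\left(\int_G\big((fg)(s^{-1}x)\,(fg)(x)\big)^{1/2}\,dx\right)^2\\
&\ge\frac{\langle\lambda(s)\zeta,\zeta\rangle^2}{(1+\varepsilon)^2}
\ge\left(\frac{1-\varepsilon}{1+\varepsilon}\right)^2.
\end{align*}
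Choose nonnegative $f_j,g_j\in L_c^\infty(G)$ increasing to $f,g$. Then
$\phi_{f_j,g_j}$ increases to $\phi$. Lemma~\ref{le:transference} and the
dominated convergence theorem give
\[
\left|\int_V\phi(s)\langle\lambda(s)\xi,\eta\rangle\,dk(s)\right|
\le K\|k\|_{\M_{X(G)}}\|\xi\|_2\|\eta\|_2.
\]
As $\varepsilon\to0$, the function $\phi$ tends to $1$ uniformly on $V$. In view
of \eqref{eq:form}, we get $\|k\|_{\M_2}\le K\|k\|_{\M_{X(G)}}$.

If $k\ge0$, then
\[
\int_V\phi\,dk\le\lim_{j\to\infty}\int_G(k*f_j)(x)g_j(x)\,dx
\le\|k\|_{\M_{X(G)}}.
\]
Letting $\varepsilon\to0$, we obtain $k(V)\le\|k\|_{\M_{X(G)}}$. The set $V$ can
be taken arbitrarily large, so $\|k\|_{\M_2}\le k(G)\le\|k\|_{\M_{X(G)}}$.

(b) Choose $E$ for the set $V$ according to the weak doubling property, and put
$f:=\chi_{VE}$. By the Lorentz--Luxemburg theorem
\cite[Chap.~1, Theorem~2.7]{BS88} and monotone convergence, there is a bounded
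function $g\ge0$ supported in $E$ such that $\|g\|_{X'(G)}\le1$ and
\[
c:=\int_Gg(x)\,dx\ge(1-\varepsilon)\|\chi_E\|_{X(G)}.
\]
If $s\in V$ and $x\in E$, then $s^{-1}x\in VE$. Hence $\phi_{f,g}=c$ on $V$.
Lemma~\ref{le:transference} and \eqref{eq:form} yield
\[
|\langle k*\xi,\eta\rangle|
\le\frac{KD}{1-\varepsilon}\|k\|_{\M_{X(G)}}\|\xi\|_2\|\eta\|_2.
\]
It remains to let $\varepsilon\to0$. \qed

\medskip
Theorems~\ref{th:main} and~\ref{th:BFS}(a) have the following immediate
consequence.

\begin{corollary}
A second countable locally compact group $G$ is amenable if and only if
$\|k\|_{\M_2}\le\|k\|_{\M_{X(G)}}$ for every translation-invariant Banach
function space $X(G)$ and every kernel $k\ge0$.
\end{corollary}

\subsection{Right-invariant spaces with unbounded Fourier multipliers}
The unbounded multipliers found in \cite{KS19} act on spaces with exponential
weights. On non-abelian groups, they occur without any weight. The next theorem
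applies to the solvable group generated by the maps $x\mapsto2x$ and
$x\mapsto2x+1$ of the real line.

\begin{theorem}
Let $G$ be a countable discrete group in which two elements $a,b$ freely generate
a free semigroup. Then there exist a Banach function space $X(G)$ and a kernel
$k\ge0$ such that right translations are isometries of $X(G)$,
$\ell^1(G)\subseteq X(G)\subseteq\ell^\infty(G)$, and
$\|k\|_{\M_{X(G)}}<\infty=\|k\|_{\M_2}$.
\end{theorem}
\begin{proof}
Put $\sigma:=\delta_a+\delta_b$. For $n\ge0$, the kernel $\sigma^{*n}$ is the
characteristic function of a set with $2^n$ elements. Define
\[
\|f\|_{X(G)}:=\sup_{n\ge0}\big\|\sigma^{*n}*|f|\big\|_\infty.
\]
This is a right-invariant lattice norm with the Fatou property, and
$\|f\|_\infty\le\|f\|_{X(G)}\le\|f\|_1$. Clearly,
$\|\sigma^{*n}\|_{\M_{X(G)}}\le1$. Thus $k:=\sum_{n\ge1}n^{-2}\sigma^{*n}$
satisfies $\|k\|_{\M_{X(G)}}<\infty$. Testing on $\chi_{\{e\}}$, we get
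$\|k\|_{\M_2}\ge n^{-2}2^{n/2}$ for every $n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The exponent $p_0$ in Theorem~\ref{th:main} depends on $G$ through the overlap of
a critical pair. If $G$ has critical pairs with arbitrarily small overlap, then
\eqref{eq:large-p} and Lemma~\ref{le:pair-properties}(b) show that
\eqref{eq:Herz} fails on $G$ for every $p\ne2$. We do not know whether this
happens on all non-amenable groups.

\begin{question}
Fix $p\in(1,\infty)\setminus\{2\}$. Must $G$ be amenable if \eqref{eq:Herz} holds
on $G$ for this one exponent? Must it be amenable if
$\|k\|_{\M_2}\le C\|k\|_{\M_p}$ for some $C$ and all kernels $k$ on $G$?
\end{question}

Corollary~\ref{co:square} answers both questions affirmatively for discrete
groups that contain their own square. We have not settled them in general, and
the second one meets the following obstacle. Suppose a discrete group $G$
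satisfies the Kunze--Stein type inequality $\|k*f\|_2\le C\|k\|_p\|f\|_2$ for
some $p\in(1,2)$. Since $\|k\|_p\le\|k\|_{\M_p}$, we then have
$\|k\|_{\M_2}\le C\|k\|_{\M_p}$. If such a group is infinite, it cannot be
amenable, because on an amenable group $\|\chi_F\|_{\M_2}=\#F$ for every finite
set $F$. So an affirmative answer for this $p$ would have to exclude all infinite
discrete groups with that inequality.

\end{document}
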